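# Panel Predictive Regressions under Unrestricted Cross-Sectional Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference in panel predictive regressions with persistent predictors has relied on independent units or on a factor model for the errors. This paper needs neither. We construct an estimator whose $t$-statistic is asymptotically standard normal under an unrestricted cross-sectional covariance matrix. The result is uniform from stationary to locally explosive predictors and holds at any relative size of $n$ and $T$. The estimator is minimax rate-optimal. When $n=O(T)$, it converges as fast as the best estimator for independent units, and in particular at rate $\sqrt nT$ near a unit root. We also find a sharp threshold for the size of interactive effects that such inference can tolerate, and show that one unrestricted interactive effect can destroy identification.

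## 1 Introduction

A single time series says little about a small predictive slope, so researchers pool countries or firms. Pooling meets two obstacles. First, removing fixed effects creates a bias (Nickell, 1981) that grows with the persistence of the predictor (Stambaugh, 1999). Second, the units move together: stock returns and valuation ratios share global, regional and industry shocks.

To be concrete, stack the $n$ units into vectors and let

$$y_t=\mu+\beta x_{t-1}+e_t, \tag{1}$$

$$x_t=\alpha+\chi_t+\delta_t,\qquad \delta_t=\rho\,\delta_{t-1}+v_t,\qquad \delta_0=0, \tag{2}$$

for $t=1,\dots,T$. The vectors $\mu$ and $\alpha$ are fixed effects, and $\chi_t$ collects interactive effects and initial values. The scalar $\beta$ is the parameter of interest. We measure persistence by

$$c_T=T(1-\rho),\qquad \tau=T\wedge|1-\rho|^{-1}.$$

Thus $\tau$ is of order $1$ for a stationary predictor, $T^\gamma$ for a mildly integrated one, and $T$ for a local unit root.

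Liao, Mei and Shi (2024), henceforth LMS, overcome the first obstacle. Their Double IVX (DIVX) estimator gives normal inference uniformly in $\rho$ when $n=O(T)$. Its rate near a unit root is $\sqrt{nT^{1+\theta}}$, for a tuning parameter $\theta<1$. They assume independent units and leave cross-sectional correlation open. We remove the independence assumption without putting a model of dependence in its place. With $m\asymp n\wedge T$, our results are as follows.

1. A whitened projected instrumental variable (WPIV) estimator has a standard normal $t$-statistic and converges at rate $\sqrt{mT\tau}$ (Theorem 1). The covariance matrix need not be sparse or of factor form, and its condition number may be arbitrary. For $n=O(T)$, the rate equals the optimal rate under independence, and near a unit root it is faster than that of DIVX.
2. No estimator converges faster over this class, for any $n$, $T$ and $\rho$ (Theorem 2).
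3. Our size condition on $\chi_t$ near a unit root is sharp (Theorem 3). With an unrestricted interactive effect in both equations, slopes of order $1/T$ can be observationally equivalent however large $n$ is (Proposition 2).

The construction has two ingredients. When $m$ is proportional to $T$, the inverse sample covariance matrix is inconsistent, but it still makes strong dependence weak. In addition, past errors reach distant future predictors essentially through one vector, the current state. Projecting this vector out of the cross section removes the bias at the cost of one dimension, so no bias formula is needed.

**Literature review.** LMS build on the IVX method of Phillips and Magdalinos (2009). The closest work with dependent units is Hjalmarsson (2010) and Westerlund, Karabiyik and Narayan (2017). Both use recursive demeaning and a factor structure for the regression errors. The latter allow general dependence in the predictor but, as LMS discuss, do not cover $n$ proportional to $T$ and lose power near a unit root. Interactive effects are studied by Bai (2009) and Moon and Weidner (2017), and nonstationary factors by Bai and Ng (2004). Existing generalized least squares theory takes $n$ small relative to $T$ (Breitung and Das, 2005) or assumes sparsity (Bai, Choi and Liao, 2021). We know of no earlier procedure that is uniform in $\rho$ and rate-optimal under an unrestricted covariance matrix.

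Several of our tools are borrowed. Forward demeaning follows Arellano and Bover (1995) and Hjalmarsson (2010). Inverting a sample covariance matrix after reducing the dimension to a fraction of the sample size appears in Lopes, Jacob and Wainwright (2011). Our eigenvalue bound adapts the smoothing argument of Oliveira (2016) and Mourtada (2022). The example behind Theorem 3 is a version of the incidental trends problem of Moon, Perron and Phillips (2007).

**Layout.** Section 2 presents the assumptions and the estimator, and Section 3 the theory. The Supplementary Materials contain all proofs. The paper is theoretical and reports no simulations.

**Notations.** We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\succeq$ for the positive semidefinite order. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants. We write $X\gtrsim_p b$ if $X>0$ with probability tending to one and $b/X=O_p(1)$.

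## 2 Panel Predictive Regression with Dependent Units

### 2.1 Setup

After discarding at most seven periods, let $T=4\ell=8h$. Put $m=n\wedge h$. If $n>m$, replace the units by $m$ prespecified linear combinations, such as a subset or group averages. This preserves (1) and (2). From now on the vectors in the model have $m$ entries.

The errors are generated by

$$e_t=A\xi_t,\qquad v_t=\sum_{k\ge0}B_k\xi_{t-k},$$

where the matrices are nonrandom and $\xi_t$ has any finite dimension. Define

$$B_+=\sum_{k\ge0}B_k,\qquad \Sigma=AA'+B_0B_0',\qquad \|a\|_\Sigma=\|\Sigma^{-1/2}a\|.$$

The matrix $\Sigma$ may be any positive definite matrix. Everything may depend on $(n,T)$ except the constants $K\ge1$ and $\kappa,q\in(0,1)$.

**Assumption 1 (Innovations).** There is a filtration $\{\mathcal F_t\}_{t\in\mathbb Z}$ such that $\xi_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. For every unit vector $a$, the variable $a'\xi_t$ has mean zero, fourth moment at most $K$, and a density bounded by $K$. The vectors $\mu$ and $\alpha$ are $\mathcal F_0$-measurable.

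The coordinates of $\xi_t$ need not be independent, and its distribution may change in every period. Multivariate $t$ shocks with more than four degrees of freedom are allowed, as are bounded shifts in volatilities and correlations.

**Assumption 2 (Dynamics).** We have $|\beta|\le K$ and $-1+\kappa\le\rho\le1+K/T$. Moreover:

(i) $\|\Sigma^{-1/2}B_k\|\le Kq^k$ for all $k$.

(ii) There is an orthogonal projection $P$ of rank at least $\kappa m$ such that $\Sigma^{-1/2}CC'\Sigma^{-1/2}\succeq\kappa P$ for each $C\in\{A,B_0,B_+\}$.

Condition (i) says that lagged responses are dominated by impact responses. It holds for any covariance matrix if $B_k=g_kB_0$ with exponentially decaying scalars $g_k$, as in LMS.

Condition (ii) asks that a positive fraction of directions carry both shocks. It holds if $\operatorname{tr}\Sigma\lesssim m$ and the eigenvalues of $AA'$, $B_0B_0'$ and $B_+B_+'$ are bounded away from zero. In that case take for $P$ the spectral projection on the smaller half of the eigenvalues of $\Sigma$. The condition also holds if all three matrices are proportional to $\Sigma$, with ratios bounded away from zero. Neither condition limits the strength of the correlation across units or between $e_t$ and $v_t$.

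**Assumption 3 (Interactive effects).** We have $\chi_t=\Gamma f_t$, where $\Gamma$ is $\mathcal F_0$-measurable with at most $K\sqrt m$ columns, and $f_t$ is $\mathcal F_{(t-1)\vee0}$-measurable. Moreover:

(a) Along subsequences on which $c_T$ is bounded,
$$\max_{s\ne t}\ \mathbb E\|\chi_t-\chi_s\|_\Sigma^2/|t-s|=o(\sqrt m).$$

(b) Along subsequences on which $c_T\to\infty$,
$$\sum_{t=0}^T\mathbb E\|\chi_t\|_\Sigma^2=o(mT\tau),\qquad \sum_{t=1}^T\mathbb E\|\Delta\chi_t\|_\Sigma^2=O(mT).$$

Common factors in $e_t$ and $v_t$ are already part of $\Sigma$. Assumption 3 concerns only components of $x_t$ that do not follow the root $\rho$.

**Remark 1 (Strong factors with their own root).** Suppose $x_t$ contains $\Gamma F_t$, where $F_t=\rho_FF_{t-1}+u_t$ has fixed dimension, $F_0=0$, and $\rho_F$ lies in the range allowed for $\rho$. Let $u_t$ be a fixed nonsingular transformation of coordinates of $\xi_t$ that do not enter the idiosyncratic part of $x_t$. Move $\Gamma u_t$ into $v_t$. This leaves

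$$\chi_t=\Gamma\sum_{s=1}^{t-1}(\rho_F^{t-s}-\rho^{t-s})u_s,$$

and $\|\Sigma^{-1/2}\Gamma\|\lesssim1$ however large the loadings are. So (a) always holds, and (b) holds if $T\wedge|1-\rho_F|^{-1}=o(m\tau)$.

**Remark 2 (Relation to LMS).** A nonzero initial value adds $\rho^t\delta_0$ to $\chi_t$. It is allowed if $\mathbb E\|\delta_0\|_\Sigma^2$ is $o(T\sqrt m)$ in case (a) and $o(mT)$ in case (b). Near a unit root this is stronger than the condition in LMS, but we impose nothing on the size of $\alpha$ or its correlation with $\delta_0$. We also require bounded densities and serially independent innovations. Hence we do not cover their GARCH errors, whereas they do not cover time-varying distributions.

### 2.2 Whitening and Projection

Split the sample into quarters $I_j=\{j\ell+1,\dots,(j+1)\ell\}$, $j=0,1,2,3$. Let $\bar y_{(j)}$, $\bar e_{(j)}$ and $\bar x_{(j)}$ be the averages of $y_t$, $e_t$ and $x_{t-1}$ over $t\in I_j$. The first quarter supplies the weight matrix

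$$W=\hat S^{-1},\qquad \hat S=\frac1\ell\sum_{t=2}^{\ell}(\Delta y_t\Delta y_t'+\Delta x_t\Delta x_t'). \tag{3}$$

For a matrix $H$ with $m$ rows, let $M(H)=W-WH(H'WH)^{+}H'W$, where $+$ denotes the Moore–Penrose inverse. Then $M(H)H=0$. Define

$$M_1=M(x_0,\bar x_{(0)},x_\ell),\qquad M_2=M(x_0,\bar x_{(0)},x_\ell,x_{2\ell}). \tag{4}$$

Annihilating $x_0$ and $\bar x_{(0)}$ removes $\alpha$, and annihilating $x_{j\ell}$ removes the state. Up to negligible terms, $M_jx_t$ therefore depends on $x_t$ only through the shocks that arrive after date $j\ell$.

The second quarter supplies a long-lag autocorrelation,

$$\hat\phi=\sum_{t=\ell+1}^{\ell+h}x_{t+h}'M_1x_t\Big/\sum_{t=\ell+1}^{\ell+h}x_t'M_1x_t. \tag{5}$$

### 2.3 The WPIV Estimator

When the predictor reverts to its mean within the sample, forward demeaning is informative. Let $z_t=x_{t-1}$ for $t\in I_2$ and $z_t=-\bar x_{(2)}$ for $t\in I_3$, so that $\sum_t z_t=0$. With sums over $I_2\cup I_3$, define

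$$D_S=\sum_tz_t'M_2x_{t-1},\qquad \hat\beta_S=\frac{\sum_tz_t'M_2y_t}{D_S},\qquad \hat\varsigma_S^2=\frac{\sum_t(z_t'M_2\hat e_t)^2}{D_S^2}, \tag{6}$$

where $\hat e_t=y_t-\bar y_{(3)}-\hat\beta_S(x_{t-1}-\bar x_{(3)})$.

This instrument is irrelevant at a unit root. There we compare the outcomes before and after $I_2$, using the predictor's innovations during $I_2$ as the instrument. Let $p=\lfloor\sqrt\ell\rfloor$, and divide $I_2$ into consecutive batches $J_0,\dots,J_p$ whose lengths differ by at most one. The batch $J_0$ is an unused buffer. Put

$$\hat\rho=\hat\phi^{1/h},\qquad \hat V_b=\sum_{t\in J_b}(x_t-\hat\rho x_{t-1}),\qquad g=\bar x_{(3)}-\bar x_{(1)}.$$

With sums over $b=1,\dots,p$, define

$$D_L=\sum_b\hat V_b'M_2g,\qquad \hat\beta_L=\frac{\sum_b\hat V_b'M_2(\bar y_{(3)}-\bar y_{(1)})}{D_L},\qquad \hat\varsigma_L^2=\frac{\sum_b(\hat V_b'M_2\hat d)^2}{D_L^2}, \tag{7}$$

where $\hat d=\bar y_{(3)}-\bar y_{(1)}-\hat\beta_Lg$. Given the shocks outside $I_2$, the leading term in the numerator of $\hat\beta_L-\beta$ is a sum of innovations to one fixed portfolio. Its variance can thus be estimated from one scalar time series.

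**Algorithm 1 (WPIV).**

- **Step 1** (Weights). Compute $W$, $M_1$ and $M_2$ from (3) and (4).
- **Step 2** (Persistence). Compute $\hat\phi$ from (5).
- **Step 3** (Estimation). Set $(\hat\beta,\hat\varsigma)=(\hat\beta_S,\hat\varsigma_S)$ if $\hat\phi\le1/2$, and $(\hat\beta,\hat\varsigma)=(\hat\beta_L,\hat\varsigma_L)$ otherwise.
- **Step 4** (Inference). Compare $(\hat\beta-\beta_0)/\hat\varsigma$ with standard normal critical values.

## 3 Asymptotic Theory

### 3.1 Asymptotic Guarantees of WPIV

All limits are taken as $(n,T)\to\infty$, with no condition on $n/T$.

**Proposition 1.** *Under Assumptions 1–3, $\hat\phi-\rho^h\to_p0$.*

**Theorem 1.** *Under Assumptions 1–3,*

$$\frac{\hat\beta-\beta}{\hat\varsigma}\to_d\mathcal N(0,1),\qquad \hat\varsigma=O_p\Big(\frac1{\sqrt{mT\tau}}\Big).$$

For $n=O(T)$, the rate is $\sqrt{nT}$ for a stationary predictor, $\sqrt{nT^{1+\gamma}}$ for a mildly integrated one, and $\sqrt nT$ for a local unit root. The theorem covers arbitrary sequences of models, so it yields uniformity. Let $\Phi$ be the standard normal distribution function.

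**Corollary 1.** *Let $\mathcal P_{n,T}$ be families of models such that every sequence drawn from them satisfies Assumptions 1–3. One example is the family of all models with $\chi_t=0$ that satisfy Assumptions 1 and 2. Then*

$$\sup_{\mathbb P\in\mathcal P_{n,T}}\ \sup_u\ \big|\mathbb P\{(\hat\beta-\beta)/\hat\varsigma\le u\}-\Phi(u)\big|\to0.$$

### 3.2 Limits for Any Estimator

WPIV uses at most $T/8$ series and splits the sample. Neither step costs more than a constant factor.

**Theorem 2.** *Fix $n$, $T$ and an admissible $\rho$. Consider the models with $\mu=\alpha=\chi_t=0$ in which all $e_t$ and $v_t$ are independent $\mathcal N(0,\Psi)$ vectors, where $\Psi$ is an unknown positive definite $n\times n$ matrix. There is $c_0>0$, depending only on $K$ and $\kappa$, such that every estimator $\tilde\beta$ based on all $n$ units satisfies*

$$\sup_{\Psi,\ |\beta|\le1}\mathbb P\Big\{|\tilde\beta-\beta|\ge\frac{c_0}{\sqrt{mT\tau}}\Big\}\ge\frac13.$$

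*If $n\le2T$, the bound holds with $\Psi=I$ known.*

These models satisfy Assumptions 1–3 with suitable absolute constants, so WPIV is minimax rate-optimal. The next result shows that the $o(\sqrt m)$ in Assumption 3(a) cannot be relaxed.

**Theorem 3.** *Let $n=O(T)$ and fix any $C_0>0$. Replace $o(\sqrt m)$ in Assumption 3(a) by the bound $C_0\sqrt m$. Then no pair $(\tilde\beta,\tilde\varsigma)$ with $\tilde\varsigma>0$ satisfies both conclusions of Theorem 1 for every sequence of models in the enlarged class. This remains true with independent Gaussian units, one factor, and $\rho\le1$.*

With unrestricted interactive effects in both equations, the failure is more severe.

**Proposition 2.** *Let $\rho>1$. Consider independent units with $\beta=0$, $\mu=\alpha=\chi_t=0$ and $e_{it}=v_{it}+w_{it}$, where all $v_{it}$ and $w_{it}$ are independent $\mathcal N(0,1)$. For every $n$ and $T$, the same distribution of the data arises from a model with root $1/\rho$, slope $-(\rho-1/\rho)$, and one interactive effect in each of (1) and (2).*

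For $\rho=1+c/T$, the two slopes differ by about $2c/T$. No confidence interval that is valid for both models can then shrink faster than $1/T$, the rate of a single time series. The proof uses the classical fact that reciprocal roots give proportional spectra. It involves a special factor path, so it does not conflict with the generic identification result of Bai and Mones (2025).

## 4 Conclusion

Correlation among the shocks of different units does not prevent uniform normal inference in panel predictive regressions. It has no cost in rate as long as $n=O(T)$. What can prevent such inference is a large predictable common component, and near a unit root we have located the threshold at which this happens. We have not optimized constants. Efficiency, GARCH errors, several predictors and unit-specific roots remain open under unrestricted dependence.

# Supplementary Materials

Section S.A proves the main results. Section S.B states four supporting lemmas, and Section S.C proves them.

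The following conventions apply to the lemmas and to Section S.A.1. The estimates and standard errors are unchanged when the data are multiplied by $\Sigma^{-1/2}$, so we take $\Sigma=I$. It suffices to treat subsequences along which $c_T\to c_\infty\in[-K,\infty]$. Note that $\tau\asymp T$ if $c_\infty<\infty$, and $\tau=o(T)$ otherwise.

Let $\Omega_t=\operatorname{var}(\xi_t)$. Its eigenvalues lie between two positive constants, because a variable with density at most $K$ has variance at least $1/(12K^2)$. Define

$$\Pi_k=\sum_{i=0}^k\rho^{k-i}B_i,\qquad \bar\rho=|\rho|\vee\sqrt q,\qquad \delta_t^{(j)}=\sum_{s=j\ell+1}^t\Pi_{t-s}\xi_s .$$

A *filter* is an array $a_t=\sum_{s=1}^TL_{ts}\xi_s$, indexed by some $t\le T$, whose nonrandom coefficients have $m$ rows and satisfy

$$\|L_{ts}\|\lesssim1,\qquad \sum_s\|L_{ts}\|\lesssim\tau,\qquad \sum_t\|L_{ts}\|\lesssim\tau.$$

By Lemma 1(i), $\delta^{(j)}_t$, its time shifts, and its quarter averages repeated over $t$ are filters.

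By Lemma 3, it suffices to work on the $\mathcal F_\ell$-measurable event

$$\|W\|\le K_1,\qquad \operatorname{tr}\hat S\le K_1m, \tag{S.1}$$

for an arbitrary fixed $K_1$. From then on, constants may depend on $K_1$, and expectations are restricted to this event.

## S.A Proofs of Main Theoretical Results

### S.A.1 Proofs for WPIV

We use the following device, called *replacement*. Consider a sum over $t$ of forms $u_t'M_jw_t$, where $u_t$ and $w_t$ are time shifts or quarter averages of $x$, dated $j\ell$ or later. By Lemma 4(ii) and Cauchy–Schwarz, we may replace $x$ by $\delta^{(j)}$. By Lemma 2(ii), we may then replace the sum by its mean given $\mathcal F_{j\ell}$. The total error is $o_p(mT\tau)$.

**Proof of Proposition 1.** After replacement, the denominator of (5) is

$$\sum_{t=\ell+1}^{\ell+h}\sum_{s=\ell+1}^t\operatorname{tr}(M_1\Pi_{t-s}\Omega_s\Pi_{t-s}')\gtrsim mT\tau,$$

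by Lemmas 1(iii) and 4(i). The numerator minus $\rho^h$ times the denominator becomes

$$\sum_{t=\ell+1}^{\ell+h}\sum_{s=\ell+1}^t\operatorname{tr}\{M_1(\Pi_{t-s+h}-\rho^h\Pi_{t-s})\Omega_s\Pi_{t-s}'\}.$$

By Lemma 1(i), this is $O(mT\bar\rho^h)=O(m\tau)$. ∎

**Proof of Theorem 1.** Write $M=M_2$. For $2\ell<s\le3\ell$, let $\bar\Pi_s=\ell^{-1}\sum_{u\in I_3}\Pi_{u-1-s}$.

**Step I: the estimator $\hat\beta_S$ when $c_\infty>0$.**

*Denominator.* Since $D_S=\sum_{t\in I_2}x_{t-1}'M(x_{t-1}-\bar x_{(3)})$, replacement gives

$$D_S=\sum_{t\in I_2}\sum_{s=2\ell+1}^{t-1}\operatorname{tr}\{M(\Pi_{t-1-s}-\bar\Pi_s)\Omega_s\Pi_{t-1-s}'\}+o_p(mT\tau).$$

Suppose $c_\infty=\infty$. As $\|\bar\Pi_s\|\lesssim\tau/T$, the terms with $\bar\Pi_s$ total $O(m\tau^2)=o(mT\tau)$. The rest is $\gtrsim mT\tau$ by Lemma 1(iii).

Suppose $0<c_\infty<\infty$. By Lemma 1(ii), substituting $\rho^kB_+$ for each $\Pi_k$ costs $O(mT)$. Each summand then equals

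$$\rho^{2(t-1-s)}\Big(1-\frac1\ell\sum_{u\in I_3}\rho^{u-t}\Big)\operatorname{tr}(MB_+\Omega_sB_+')\gtrsim m.$$

In both cases $D_S\gtrsim_pmT\tau$.

*Numerator.* Because $\sum_tz_t=0$, we have $D_S(\hat\beta_S-\beta)=\sum_tz_t'Me_t$. Lemma 4(ii) gives $Mz_t=M(a_t+\epsilon_t)$. Here $a_t$ is the filter obtained from $z_t$ by substituting $\delta^{(2)}$ for $x$. Both $a_t$ and $\epsilon_t$ are $\mathcal F_{t-1}$-measurable, and $\sum_t\mathbb E\|\epsilon_t\|^2=o(mT\tau)$. Therefore

$$\mathbb E\Big(\sum_t\epsilon_t'Me_t\Big)^2=\mathbb E\sum_t(\epsilon_t'Me_t)^2=o(mT\tau). \tag{S.2}$$

Condition on $\mathcal F_{2\ell}$. The variables $\zeta_t=a_t'Me_t$ are martingale differences. Let $\sigma^2=\sum_t\mathbb E(\zeta_t^2\mid\mathcal F_{2\ell})$. Since $A\Omega_tA'$ dominates a constant multiple of $P$, Lemma 1(iii) with $G=PM$ gives $\sigma^2\gtrsim mT\tau$. Lemma 2(i) gives $\sigma^2\lesssim mT\tau$ and

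$$\sum_t\mathbb E(\zeta_t^4\mid\mathcal F_{2\ell})\lesssim T(m\tau)^2\lesssim\sigma^4/T.$$

The predictable variation $\sum_ta_t'MA\Omega_tA'Ma_t$ is $\sigma^2(1+o_p(1))$ by Lemma 2(ii). The fourth-moment bound shows that the same holds for $\sum_t\zeta_t^2$.

A martingale difference array whose predictable variation tends to one in probability, and whose fourth moments sum to $o(1)$, has a standard normal limit (Hall and Heyde, 1980, Corollary 3.1). Our bounds are uniform over the possible values of $M$. Hence

$$\sup_u\Big|\mathbb P\Big(\sum_t\zeta_t/\sigma\le u\Bigm|\mathcal F_{2\ell}\Big)-\Phi(u)\Big|\to0. \tag{S.3}$$

In particular, $(\hat\beta_S-\beta)^2=O_p(1/(mT\tau))$.

*Standard error.* We have

$$z_t'M\hat e_t-\zeta_t=\epsilon_t'Me_t-z_t'M\bar e_{(3)}-(\hat\beta_S-\beta)z_t'M(x_{t-1}-\bar x_{(3)}).$$

We show that each of the three terms has sum of squares $o_p(mT\tau)$. The first is covered by (S.2). For the second, every $z_t$ is $\mathcal F_{3\ell}$-measurable. The conditional mean of its sum of squares is thus $\lesssim T^{-1}\sum_t\|Mz_t\|^2=O_p(m\tau)$.

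For the third, note that $\sum_t\|a_t\|^4=O_p(Tm^2\tau^2)$ and $\sum_t\|\epsilon_t\|^2=o_p(mT\tau)$. So $\max_tz_t'Mz_t=o_p(mT\tau)$. The sum of squares is at most

$$(\hat\beta_S-\beta)^2\,\max_t(z_t'Mz_t)\sum_t(x_{t-1}-\bar x_{(3)})'M(x_{t-1}-\bar x_{(3)})=o_p(mT\tau).$$

The triangle inequality now gives $D_S\hat\varsigma_S/\sigma\to_p1$. Consequently,

$$(\hat\beta_S-\beta)/\hat\varsigma_S=\sum_t\zeta_t/\sigma+o_p(1),\qquad \hat\varsigma_S=O_p\big((mT\tau)^{-1/2}\big).$$

**Step II: the estimator $\hat\beta_L$ when $c_\infty<\infty$.**

Now $\rho^k\asymp1$ for $k\le T$. Proposition 1 implies $T(\hat\rho-\rho)\to_p0$. Define

$$d=\bar e_{(3)}-\bar e_{(1)},\qquad a=Md,\qquad \mathcal G=\sigma(\mathcal F_{2\ell},\ \xi_t:t\in I_3).$$

The vector $a$ is $\mathcal G$-measurable, and $\{\xi_t:t\in I_2\}$ is independent of $\mathcal G$. Also $D_L(\hat\beta_L-\beta)=\sum_ba'\hat V_b$.

*The portfolio $a$.* Let $P_\Gamma$ be the orthogonal projection on the columns of $\Gamma$. We claim that

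$$\|a\|^2=O_p(m/T),\qquad \|Pa\|^2\gtrsim_pm/T,\qquad \|P_\Gamma a\|^2=O_p(\sqrt m/T). \tag{S.4}$$

The first bound is immediate. For the second, condition on $\mathcal F_{2\ell}$. The variable $\|PM\bar e_{(3)}\|^2$ has mean $\gtrsim\|PMA\|_F^2/T\gtrsim m/T$. Its standard deviation is $o(m/T)$ by Lemma 2(iii). The cross term $\bar e_{(1)}'MPM\bar e_{(3)}$ is $O_p(\sqrt m/T)$, and the remaining term is nonnegative.

For the third, write

$$a=M_1d-\omega M_1x_{2\ell},\qquad \omega=x_{2\ell}'M_1d\,/\,x_{2\ell}'M_1x_{2\ell}.$$

Lemmas 1(iii), 2(iii) and 4 give $x_{2\ell}'M_1x_{2\ell}\gtrsim_pmT$. So $\omega=O_p(1/T)$ by Cauchy–Schwarz. The vectors $d$ and $\delta^{(1)}_{2\ell}$ are independent of $\mathcal F_\ell$, and $P_\Gamma$ has rank at most $K\sqrt m$. Hence

$$\|P_\Gamma M_1d\|^2=O_p(\sqrt m/T),\qquad \|P_\Gamma M_1\delta^{(1)}_{2\ell}\|^2=O_p(T\sqrt m).$$

Finally, $\|\epsilon^{(1)}_{2\ell}\|^2=o_p(T\sqrt m)$ by Lemma 4(iii). This proves (S.4).

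*The instruments.* Let $t_b=\max J_b$ and $\tilde v_t=\sum_{k\ge0}(\sum_{i>k}B_i)\xi_{t-k}$. Then $v_t=B_+\xi_t+\tilde v_{t-1}-\tilde v_t$. By Lemma 1(iv), $\delta^{(2)}_t+R^{(2)}_t$ follows the same recursion as $\delta_t$. Lemma 4(iii) therefore gives $M\hat V_b=M(\eta_b+\nu_b)$, where $\nu_b=\nu_{1b}+\nu_{2b}+\nu_{3b}$ and

$$\eta_b=B_+\sum_{t\in J_b}\xi_t,\qquad \nu_{1b}=\tilde v_{t_{b-1}}-\tilde v_{t_b},\qquad \nu_{2b}=(\rho-\hat\rho)\sum_{t\in J_b}(\delta^{(2)}_{t-1}+R^{(2)}_{t-1}),$$

$$\nu_{3b}=\chi^{(2)}_{t_b}-\chi^{(2)}_{t_{b-1}}+(1-\hat\rho)\sum_{t\in J_b}\chi^{(2)}_{t-1}.$$

For a sequence $w_1,\dots,w_p$, define the norm $[w]$ by $[w]^2=\|\sum_bw_b\|^2+\sum_b\|w_b\|^2$. We claim that

$$[\nu]^2=o_p(mT),\qquad [a'\nu]^2=o_p(m). \tag{S.5}$$

For $\nu_1$, telescoping and $\mathbb E\|\tilde v_t\|^2\lesssim m$ give $[\nu_1]^2=O_p(mp)$. Each $\tilde v_{t_b}$ is a sum of two parts. One is independent of $\mathcal G$ and has a covariance matrix of bounded norm. The other has mean square $\lesssim mq^{2|J_0|}=o(1)$. Thus $[a'\nu_1]^2=O_p(mp/T)$.

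For $\nu_2$, use $[w]\le\sqrt2\sum_b\|w_b\|$. We have

$$\sum_{t\in I_2}\|\delta^{(2)}_{t-1}+R^{(2)}_{t-1}\|=O_p(T\sqrt{mT}).$$

For $t\in I_2$, the vector $\delta^{(2)}_{t-1}$ is independent of $\mathcal G$, and $\mathbb E\|R^{(2)}_{t-1}\|^2\lesssim m\le T$. So

$$\sum_{t\in I_2}|a'(\delta^{(2)}_{t-1}+R^{(2)}_{t-1})|=O_p(T\sqrt m).$$

Multiplying by $|\hat\rho-\rho|=o_p(1/T)$ gives both bounds for $\nu_2$.

For $\nu_3$, Lemma 4(iii) and $1-\hat\rho=O_p(1/T)$ give $[\nu_3]^2=o_p(T\sqrt m)$. Each $\nu_{3b}$ lies in the column space of $\Gamma$. Hence $[a'\nu_3]^2\le\|P_\Gamma a\|^2[\nu_3]^2=o_p(m)$. This proves (S.5).

*Numerator.* Given $\mathcal G$, the variables $\zeta_b=a'\eta_b$ are independent and centered. Their total variance is $\sigma^2\asymp T\|B_+'a\|^2$. By (S.4) and Assumption 2(ii), $\sigma^2=O_p(m)$ and $\sigma^2\gtrsim_pm$. Lemma 2(i), applied with one row, gives $\sum_b\mathbb E(\zeta_b^4\mid\mathcal G)\lesssim\sigma^4/p$. Lyapunov's theorem and Chebyshev's inequality yield

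$$\sup_u\Big|\mathbb P\Big(\sum_b\zeta_b/\sigma\le u\Bigm|\mathcal G\Big)-\Phi(u)\Big|\to_p0,\qquad \sum_b\zeta_b^2/\sigma^2\to_p1. \tag{S.6}$$

By (S.5), $\sum_ba'\hat V_b=\sum_b\zeta_b+o_p(\sigma)$ and $\sum_b(a'\hat V_b)^2/\sigma^2\to_p1$.

*Denominator.* Write $Mg=M(\bar\delta+g_0+\bar\epsilon)$. Here $\bar\delta$ and $\bar\epsilon$ are the averages of $\delta^{(2)}_{t-1}$ and $\epsilon^{(2)}_{t-1}$ over $I_3$, and $g_0=x_0-\bar x_{(1)}$ is $\mathcal F_{2\ell}$-measurable. We have $\|\bar\delta\|^2+\|g_0\|^2=O_p(mT)$ and $\|\bar\epsilon\|^2=o_p(mT)$. Conditioning on $\mathcal F_{2\ell}$ shows that $\sum_b\eta_b'Mg_0=O_p(T\sqrt m)$. Then (S.5) and Lemma 2(iii) give

$$D_L=\sum_{s\in I_2\setminus J_0}\operatorname{tr}(M\bar\Pi_s\Omega_sB_+')+o_p(mT).$$

By Lemma 1(ii), $\bar\Pi_s$ is within $O(1/T)$ of $B_+$ times a positive scalar bounded away from zero. Hence $D_L\gtrsim_pmT$, and $(\hat\beta_L-\beta)^2=O_p(1/(mT^2))$.

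*Standard error.* Since $\hat d=d-(\hat\beta_L-\beta)g$, it remains to show that

$$\sum_b(\hat V_b'Mg)^2=o_p(m^2T^2). \tag{S.7}$$

The terms containing $\nu_b$ or $\bar\epsilon$ satisfy this bound by Cauchy–Schwarz, (S.5), and $\sum_b\|\eta_b\|^2=O_p(mT)$.

For the rest, let $\bar\delta_b=\sum_{s\in J_b}\bar\Pi_s\xi_s$. Lemma 2(i) gives

$$\sum_b\mathbb E(\eta_b'M\bar\delta_b)^2\lesssim p\,(mT/p)^2=o(m^2T^2).$$

Given $\mathcal F_{2\ell}$, the vector $\bar\delta-\bar\delta_b+g_0$ is independent of $\eta_b$. So the conditional mean of $\sum_b\{\eta_b'M(\bar\delta-\bar\delta_b+g_0)\}^2$ is $\lesssim T(mT+\|g_0\|^2)=O_p(mT^2)$. This proves (S.7).

Therefore $D_L\hat\varsigma_L/\sigma\to_p1$, and

$$(\hat\beta_L-\beta)/\hat\varsigma_L=\sum_b\zeta_b/\sigma+o_p(1),\qquad \hat\varsigma_L=O_p\big(1/(\sqrt mT)\big).$$

**Step III: selection.**

Let $E=\{\hat\phi\le1/2\}$. If $c_\infty=\infty$, then $\rho^h\to0$, so $\mathbb P(E)\to1$ and Step I applies. If $c_\infty\le0$, then $\rho^h\to e^{-c_\infty/8}\ge1$, so $\mathbb P(E)\to0$ and Step II applies.

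If $0<c_\infty<\infty$, both steps apply. The event $E$ belongs to $\mathcal F_{2\ell}\subset\mathcal G$. Hence (S.3) and (S.6) give

$$\mathbb P\{(\hat\beta-\beta)/\hat\varsigma\le u\}=\Phi(u)\,\mathbb P(E)+\Phi(u)\,\mathbb P(E^c)+o(1).$$

Both standard errors have the stated order. ∎

**Proof of Corollary 1.** Apply Theorem 1 and Pólya's theorem to a sequence of models that approaches the supremum. ∎

### S.A.2 Proofs of the Lower Bounds

**Proof of Theorem 2.** Let $k=n\wedge2T\le16m$ and $b=2c_0(mT\tau)^{-1/2}$. Let $Q_\beta$ be the law of one unit's $2T$ observations when $\Psi=I$. It is a nonsingular centered Gaussian law. The Kullback–Leibler divergence between $Q_0^{\otimes k}$ and $Q_b^{\otimes k}$ is

$$\frac{kb^2}{2}\sum_t\mathbb E\,x_{i,t-1}^2\lesssim c_0^2.$$

For small $c_0$, Pinsker's inequality bounds their total variation distance by $1/6$. If $n\le2T$, take $\Psi=I$.

If $n>2T$, draw $\Psi=O\operatorname{diag}(I_k,\epsilon^2I_{n-k})O'$ with $O$ uniform on the orthogonal group. The $n\times2T$ data matrix $Z$ then has a law invariant under left rotations. So it can be generated from $Z'Z$ by a randomization that does not depend on $\beta$.

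In law, $Z'Z=Z_1'Z_1+\epsilon^2Z_2'Z_2$. Here $Z_1$ and $Z_2$ are independent, with $k$ and $n-k$ independent rows drawn from $Q_\beta$. Since $k=2T$, the Wishart matrix $Z_1'Z_1$ has a density. Translation is continuous in $L^1$, so the law of $Z'Z$ tends to that of $Z_1'Z_1$ in total variation as $\epsilon\to0$. For small $\epsilon$, the mixture laws under $\beta=0$ and $\beta=b$ are thus within $1/3$.

In either case, the events $\{|\tilde\beta|<b/2\}$ and $\{|\tilde\beta-b|<b/2\}$ are disjoint. The two error probabilities therefore sum to at least $2/3$. ∎

**Proof of Theorem 3.** Let $\vartheta=C_0/(T\sqrt m)$. We describe one unit of each of two models. In both, $v_t$ and $w_t$ are independent $\mathcal N(0,1)$, $e_t=v_t+w_t$, and $x_0=0$.

Under $\mathbb P_0$, let $\rho=1$, $\beta=\mu=0$ and $\chi_t=0$. Under $\mathbb P_1$, let

$$\rho=1-\vartheta,\qquad \beta=-\vartheta,\qquad \mu=\gamma,\qquad \chi_t=\gamma(1-\rho^t)/\vartheta,$$

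where $\gamma\sim\mathcal N(0,\vartheta)$ is independent of the shocks. Then $x_t=\gamma+\rho x_{t-1}+v_t$. For the panel,

$$\mathbb E\|\chi_t-\chi_s\|_\Sigma^2\le m\vartheta(t-s)^2\le C_0\sqrt m\,|t-s|.$$

So both models are in the enlarged class.

In both models $y_t=\Delta x_t+w_t$, so only the laws of $\Delta x$ differ. Under $\mathbb P_0$, its covariance matrix is $I_T$. Under $\mathbb P_1$,

$$\Delta x_t=v_t+\rho^{t-1}\gamma-\vartheta\sum_{j=1}^{t-1}\rho^{t-1-j}v_j.$$

For $s<t$, the covariance of $\Delta x_s$ and $\Delta x_t$ is

$$\vartheta(\rho^{s+t-2}-\rho^{t-s-1})+\vartheta^2\sum_{j=1}^{s-1}\rho^{s+t-2-2j}=O(\vartheta^2T).$$

The variances are $1+O(\vartheta)$. The covariance matrix therefore differs from $I_T$ by $O(\vartheta^4T^4+\vartheta^2T)$ in squared Frobenius norm. The divergence over $n\lesssim m$ units is $O(1/m+1/T)$, so the total variation distance tends to zero.

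Suppose $(\tilde\beta,\tilde\varsigma)$ satisfied both conclusions. Under $\mathbb P_0$, both $\tilde\beta/\tilde\varsigma$ and $(\tilde\beta+\vartheta)/\tilde\varsigma$ would tend to $\mathcal N(0,1)$. The difference of their arctangents would then have mean tending to zero. This is impossible, because both variables are tight and $\vartheta/\tilde\varsigma\gtrsim_p1$. ∎

**Proof of Proposition 2.** Consider one unit. In the first model, $y_t=x_t-\rho x_{t-1}+w_t$ and

$$\operatorname{cov}(x_s,x_t)=(\rho^{s+t}-\rho^{|t-s|})/(\rho^2-1).$$

For the second model, let $\gamma\sim\mathcal N(0,1)$ and $v_t\sim\mathcal N(0,\rho^{-2})$ be independent. Set

$$x_t=\gamma F_t+\delta_t,\qquad F_t=\frac{\rho^t-\rho^{-t}}{\sqrt{\rho^2-1}},\qquad \delta_t=\rho^{-1}\delta_{t-1}+v_t,\qquad \delta_0=0.$$

Then $\operatorname{cov}(\delta_s,\delta_t)=(\rho^{-|t-s|}-\rho^{-s-t})/(\rho^2-1)$. Adding $F_sF_t$ gives the covariance of the first model, so $x$ has the same Gaussian law in both. Finally, set

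$$y_t=-(\rho-\rho^{-1})x_{t-1}+\gamma(F_t-\rho^{-1}F_{t-1})+v_t+w_t.$$

The right side again equals $x_t-\rho x_{t-1}+w_t$. ∎

## S.B Supporting Lemmas

Assumptions 1–3 are in force throughout.

**Lemma 1 (Impulse responses).** *Let $0\le k\le T$.*

*(i) We have $\|\Pi_k\|\lesssim\bar\rho^k\lesssim1$, $\ \sum_{i\le T}\bar\rho^i\lesssim\tau$, $\ \bar\rho^h\lesssim\tau/T$, and $\|\Pi_{k+h}-\rho^h\Pi_k\|\lesssim q^k\bar\rho^h$.*

*(ii) If $\rho\ge0$, then $\|\Pi_k-\rho^kB_+\|\lesssim1/\tau+q^k$.*

*(iii) If $\|G\|\lesssim1$ and $\|GP\|_F^2\gtrsim m$, then $\|GA\|_F^2\gtrsim m$, $\ \|GB_+\|_F^2\gtrsim m$, and $\sum_{i<h/2}\|G\Pi_i\|_F^2\gtrsim m\tau$.*

*(iv) For $j\in\{0,1,2\}$ and $j\ell\le t\le T$,*
$$\delta_t=\rho^{t-j\ell}\delta_{j\ell}+R_t^{(j)}+\delta_t^{(j)},$$
*where $R_t^{(j)}$ is $\mathcal F_{j\ell}$-measurable and $\mathbb E\|R_t^{(j)}\|^2\lesssim m\bar\rho^{2(t-j\ell)}$. In particular, $\mathbb E\|\delta_t\|^2\lesssim m\tau$.*

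**Lemma 2 (Linear and quadratic forms).**

*(i) If the nonrandom matrices $L_s$ have $k$ rows, then $\mathbb E\|\sum_sL_s\xi_s\|^4\lesssim(k\sum_s\|L_s\|^2)^2$. In particular, $\mathbb E\|a_t\|^4\lesssim(m\tau)^2$ for a filter.*

*(ii) For filters $a_t,b_t$ and nonrandom $G_t$ with $\|G_t\|\lesssim1$,*
$$\operatorname{var}\Big(\sum_ta_t'G_tb_t\Big)\lesssim(mT\tau)^2/m.$$

*(iii) Let $\tau\asymp T$. If $a$ and $b$ have the form $\sum_{s=1}^TL_s\xi_s$ with $m$ rows and $\|L_s\|\lesssim1$, and if $\|G\|\lesssim1$, then $\operatorname{var}(a'Gb)\lesssim mT^2$.*

**Lemma 3 (Whitening).** *We have $\operatorname{tr}\hat S=O_p(m)$ and $\|W\|=O_p(1)$.*

**Lemma 4 (Projection).** *Let $j\in\{1,2\}$, and work on the event (S.1).*

*(i) For large $m$, we have $\|M_j\|\lesssim1$ and $\|GP\|_F^2\gtrsim m$ for both $G=M_j^{1/2}$ and $G=PM_j$.*

*(ii) For $j\ell\le t\le T$, we have $M_jx_t=M_j(\delta_t^{(j)}+\epsilon_t^{(j)})$, where $\epsilon_t^{(j)}$ is $\mathcal F_t$-measurable and $\sum_t\mathbb E\|\epsilon_t^{(j)}\|^2=o(mT\tau)$.*

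*(iii) If $c_\infty<\infty$, we may take $\epsilon_t^{(j)}=R_t^{(j)}+\chi_t^{(j)}$, where*
$$\chi_t^{(j)}=\chi_t-\chi_0-\rho^{t-j\ell}(\chi_{j\ell}-\chi_0).$$
*Uniformly in $s$ and $t$,*
$$\mathbb E\|\chi_t^{(j)}-\chi_s^{(j)}\|^2=o(\sqrt m)\,|t-s|,\qquad \mathbb E\|\chi_t^{(j)}\|^2+\mathbb E\|\epsilon_t^{(j)}\|^2=o(T\sqrt m).$$

## S.C Proofs of Supporting Lemmas

**Proof of Lemma 1.** (i) Since $q/\bar\rho\le\sqrt q$, we have $\|\Pi_k\|\le K\bar\rho^k\sum_i(q/\bar\rho)^i\lesssim\bar\rho^k$. The same calculation applies to

$$\Pi_{k+h}-\rho^h\Pi_k=\sum_{i=1}^h\rho^{h-i}B_{k+i}.$$

The bounds on $\bar\rho^k$ and its sum follow from $-1+\kappa\le\rho\le1+K/T$. Finally, $h\bar\rho^h\lesssim\sum_{i\le h}\bar\rho^i\lesssim\tau$.

(ii) Write

$$\Pi_k-\rho^kB_+=\sum_{i\le k}(\rho^{k-i}-\rho^k)B_i-\rho^k\sum_{i>k}B_i,$$

and use $|\rho^{k-i}-\rho^k|\lesssim i|1-\rho|\le i/\tau$.

(iii) Assumption 2(ii) gives $\|GC\|_F^2\ge\kappa\|GP\|_F^2$ for $C\in\{A,B_0,B_+\}$. If $\tau$ is below a large constant, the term $\Pi_0=B_0$ suffices. Otherwise $\rho^i\ge1/2$ for $i\le\tau/20$. Part (ii) then gives $\|G\Pi_i\|_F\gtrsim\sqrt m$ for $i_0\le i\le\tau/20$, where $i_0$ is a constant.

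(iv) Iterate (2) from date $j\ell$ and separate the innovations dated $s\le j\ell$. The coefficient of such a $\xi_s$ in $R_t^{(j)}$ is $\sum_{u=j\ell+1}^t\rho^{t-u}B_{u-s}$. Its norm is $\lesssim\bar\rho^{t-j\ell}q^{j\ell-s}$. ∎

**Proof of Lemma 2.** (i) Each coordinate is a sum of independent centered variables with $L^4$ norms $\lesssim\|L_s\|$. Its fourth moment is thus $\lesssim(\sum_s\|L_s\|^2)^2$. Apply Minkowski's inequality to the sum of the squared coordinates.

(ii) Let $L^a$ and $L^b$ be the block matrices of the two filters, and let $H=L^{a\prime}\operatorname{diag}(G_t)L^b$. The sum equals $\sum_{s,u}\xi_s'H_{su}\xi_u$. The Schur test gives $\|L^a\|\lesssim\tau$, and $\|L^b\|_F^2\lesssim mT\tau$. Hence $\|H\|_F^2\lesssim mT\tau^3$.

The terms $\xi_s'(H_{su}+H_{us}')\xi_u$ with $s<u$ are uncorrelated, and their total variance is $\lesssim\|H\|_F^2$. The diagonal terms are independent. By the singular value decomposition and Assumption 1, the $L^2$ norm of $\xi_s'H_{ss}\xi_s$ is bounded by a constant times the nuclear norm of $H_{ss}$. That norm is $\lesssim m\sum_t\|L^a_{ts}\|\|L^b_{ts}\|\lesssim m\tau$.

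The variance is therefore $\lesssim mT\tau^3+Tm^2\tau^2\lesssim mT^2\tau^2$, because $\tau\le T$ and $m\le T$.

(iii) Repeating $a$ and $b$ for $T$ dates produces two filters. Apply (ii) and divide by $T^2$. ∎

**Proof of Lemma 3.** We have $\Delta\delta_t=v_t+(\rho-1)\delta_{t-1}$, so $\mathbb E\|\Delta\delta_t\|^2\lesssim m$. Also $\Delta y_t=\beta\Delta x_{t-1}+\Delta e_t$. With Assumption 3, this gives $\mathbb E\operatorname{tr}\hat S\lesssim m$.

Let $\mathcal A=\{\theta\in\mathbb R^m:1/2\le\|\theta\|\le3/2\}$ and fix $\theta\in\mathcal A$. Up to $\mathcal F_{t-1}$-measurable terms, $\theta'\Delta y_t$ equals $\theta'A\xi_t$ and $\theta'\Delta x_t$ equals $\theta'B_0\xi_t$. Since $\|A'\theta\|^2+\|B_0'\theta\|^2=\|\theta\|^2$, one of the two variables has conditional density at most $\sqrt8K$. For $\lambda\ge4$, it follows that

$$\mathbb E\big[\exp\{-\lambda(\theta'\Delta y_t)^2-\lambda(\theta'\Delta x_t)^2\}\mid\mathcal F_{t-1}\big]\le C/\sqrt\lambda,$$

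where $C=\sqrt{8\pi}K$. Iterate over $t$, integrate over $\mathcal A$, and apply Markov's inequality. With probability at least $1-e^{-\ell}$,

$$\int_{\mathcal A}e^{-\lambda\ell\,\theta'\hat S\theta}\,d\theta\le e^\ell\,(C/\sqrt\lambda)^{\ell-1}(3/2)^m\,\mathrm{vol}_m, \tag{S.8}$$

where $\mathrm{vol}_m$ is the volume of the unit ball.

Let $s_{\min}$ be the smallest eigenvalue of $\hat S$, with unit eigenvector $u$. The ball of radius $\lambda^{-1/2}$ around $u$ lies in $\mathcal A$. The average of $\theta'\hat S\theta$ over this ball is $s_{\min}+\operatorname{tr}\hat S/\{\lambda(m+2)\}$. If $\operatorname{tr}\hat S\le K_2m$, Jensen's inequality bounds the left side of (S.8) from below by

$$\lambda^{-m/2}\,\mathrm{vol}_m\exp\{-\ell(\lambda s_{\min}+K_2)\}.$$

Take logarithms and use $m\le\ell/2$. For $\ell\ge10$,

$$\lambda s_{\min}\ge\tfrac15\log\lambda-K_2-C',$$

where $C'$ depends only on $K$. Choose $\lambda=\lambda(K_2)$ so that the right side is at least one. Then

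$$\mathbb P\{\|W\|>\lambda(K_2)\}\le e^{-\ell}+\mathbb P(\operatorname{tr}\hat S>K_2m).$$

The last probability is small when $K_2$ is large. ∎

**Proof of Lemma 4.** (i) We have $W\succeq M_j\succeq0$, and $W-M_j$ has rank at most four. By Cauchy–Schwarz,

$$\operatorname{tr}(PW)\ge(\operatorname{tr}P)^2/\operatorname{tr}(P\hat S)\ge\kappa^2m/K_1.$$

Hence $\|M_j^{1/2}P\|_F^2=\operatorname{tr}(PM_j)\ge\kappa^2m/K_1-4K_1$. Also $\|PM_jP\|_F^2\ge\{\operatorname{tr}(PM_j)\}^2/m$.

(iii) The matrix $M_j$ annihilates $x_0=\alpha+\chi_0$ and $x_{j\ell}$. By Lemma 1(iv),

$$x_t-x_0-\rho^{t-j\ell}(x_{j\ell}-x_0)=\delta_t^{(j)}+R_t^{(j)}+\chi_t^{(j)}.$$

The moment bounds follow from Assumption 3(a), from $|\rho^{t-j\ell}-\rho^{s-j\ell}|\lesssim|t-s|/T$, and from $\mathbb E\|R_t^{(j)}\|^2\lesssim m=o(T\sqrt m)$. They also prove (ii) when $c_\infty<\infty$.

(ii) Let $c_\infty=\infty$. Let $\bar\chi_{(0)}$ and $\bar\delta_{(0)}$ be the averages of $\chi_{t-1}$ and $\delta_{t-1}$ over $I_0$. Since $M_j\bar x_{(0)}=0$, we may take

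$$\epsilon_t^{(j)}=\chi_t-\bar\chi_{(0)}-\bar\delta_{(0)}+\rho^{t-j\ell}\delta_{j\ell}+R_t^{(j)}.$$

The $\chi$ terms contribute $o(mT\tau)$ by Assumption 3(b) and Jensen's inequality. Lemma 1 gives $\mathbb E\|\bar\delta_{(0)}\|^2\lesssim m\tau^2/T$, and the remaining terms together contribute $O(m\tau^2)$. This is $o(mT\tau)$ because $\tau=o(T)$. ∎
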